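# Excess entropy, configurational entropy and the reference state in Adam-Gibbs tests of glassforming liquids

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Adam-Gibbs equation is found to work with both the configurational entropy and the excess entropy, and this is usually explained by taking the two to be proportional. We show that proportionality is neither general nor necessary. We derive an exact expression for the curvature that the substitution gives to an Adam-Gibbs plot, valid for any density of configurational states, at constant pressure or constant volume. Under stated conditions on the heat capacities, which the standard landscape models satisfy, the plot remains straight to within 0.1 decade in nine even when the entropy ratio drifts by 10%. The apparent exponent of the generalized Adam-Gibbs equation remains above 0.9 however large the vibrational entropy is. These results apply when entropy is measured from the ideal glass. When it is measured from the laboratory glass, the exponent is strongly lowered even if proportionality is exact, and we bound it on both sides. A liquid that obeys the Adam-Gibbs equation exactly, with a heat capacity jump that is 40% vibrational, can then show an exponent of 0.57. This is within the range reported as experimental evidence against the equation.

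## 1. Introduction

The Adam-Gibbs equation [1],

$$\ln\tau=\ln\tau_0+B/(TS_c),\tag{1}$$

contains the configurational entropy $S_c$, which simulations can supply but calorimetry cannot. Experimental tests [2] use the excess entropy over a solid, a substantial part of which may be vibrational [3]. Martinez and Angell [4] proposed that both kinds of test succeed because the two entropies are proportional. Angell and Borick [5] supported this with data on selenium, a simulation of water and a defect model. They concluded that approximate proportionality holds quite generally up to about $1.5T_g$. Johari [6] disagreed.

Later work has mostly concerned the size of the vibrational share. It has been put at about 30% for several molecular liquids [7], at substantial and fragility-dependent values [8], and near zero for metallic glasses [9]. Explicit formulas exist for Gaussian landscapes [10,11] and for excitation models [12]. We know of no general bound on the error that the substitution causes.

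The need for one became clear with the study of Ozawa, Scalliet, Ninarello and Berthier [13]. They fitted data on ten molecular liquids to

$$\ln\tau=a+B_1/(T\tilde S^{\alpha}),\tag{2}$$

where $\tilde S$ is a calorimetric entropy. All the Adam-Gibbs plots but one were concave, with $\alpha$ typically 0.5–0.6. For seven liquids $\tilde S$ was referred to the laboratory glass [14], and for three to the crystal. The authors named the approximate nature of $\tilde S$ as a possible source of error. They also recorded an earlier suggestion that it causes the concavity (on the choice of reference, see also Roland et al. [15]).

Here we assume Eq. (1) to be exact and calculate what a calorimetric test would find. Section 2 shows how far proportionality fails. Sections 3 and 4 show that this failure hardly matters, and Section 5 shows that the reference state matters a great deal. All results are analytical.

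## 2. Energy landscapes and the ratio of configurational to excess entropy

We follow the equilibrium liquid along one isobar or isochore, on which its properties are assumed smooth. Let $S_c$ vanish at $T_K\ge0$. Let $S$ be the entropy of the liquid minus that of the lowest amorphous basin, the ideal glass, at the same temperature. Then $S(T_K)=0$. If the ideal glass and the crystal have equal vibrational entropies, as ref. 5 supposes, $S$ is the usual $S_{ex}$.

A prime will denote $d/d\ln T$. We define

$$C=S',\qquad \mu=\frac CS,\qquad n=-\frac{C'}{C},\qquad f=\frac{dS_c}{dS},\qquad r=\frac{S_c}{S}.\tag{3}$$

Thus $\mu$ is a thermodynamic fragility, and $f$ is the configurational fraction of the excess heat capacity $C$. We take $C$ and $f$ to be positive. We write $M=1+\mu$ and $\nu=n+\mu$, so that $\mu'=-\mu\nu$.

Let $\langle\cdot\rangle$ be the average over temperatures $t$ between $T_K$ and $T$, with weight $dS(t)/S(T)$. Then

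$$r=\langle f\rangle,\qquad \bar T\equiv\langle t\rangle,\qquad g\equiv1-\frac{\bar T}{T}=\frac1{TS}\int_{T_K}^TS\,dt.\tag{4}$$

The rate at which proportionality fails is

$$y\equiv-r'/r=\mu(1-f/r).\tag{5}$$

The fragility of the configurational entropy is $\mu_c=S_c'/S_c=\mu f/r=\mu-y$.

**Harmonic landscapes**

In the inherent structure description [16], basins of energy $h$ (enthalpy, at constant pressure) have configurational entropy $\sigma(h)$ and relative vibrational entropy $s(h)$. Equilibrium requires $d(\sigma+s)/dh=1/T$, so

$$f=1-T\,ds/dh.\tag{6}$$

Any increasing $S(T)$ can be combined with any $S_c(T)$ by setting $h=\int T\,dS$, $\sigma=S_c$ and $s=S-S_c$. Thermodynamics alone therefore cannot imply proportionality.

In three important cases $f$ is a linear function of $T$.

(i) If $ds/dh$ is a constant $b$, then $f=1-bT$ for any $\sigma(h)$. We call this a *linear-shape* landscape. It is the behavior found in simulations [10,12], and it includes the two-state defect model of ref. 5.

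(ii) If $\sigma$ and $s$ are both quadratic [17], then $h$ and $ds/dh$ are linear in $1/T$, and $f$ is linear in $T$.

(iii) If proportionality is exact, $f$ is constant.

**Conditions on the heat capacity**

We shall use one or other of the following conditions.

**(A)** $T_K>0$, and $0\le n\le2$ between $T_K$ and $T$. This covers constant, hyperbolic and Gaussian ($T^{-2}$) heat capacities, and any curve whose logarithmic slope stays between these extremes.

**(B)** $\mu$ does not increase between $T_K$ and $T$, and $n(T)\le2$. Here $T_K$ may be zero.

The two-state model satisfies (B) below half excitation. With $u=\Delta H/RT$ and $u_0=\Delta S/R\ge0$, it has $n=2-u\tanh[(u-u_0)/2]$. For $u>u_0$ this is below 2 and increases with $T$. Hence $1/\mu=\int_0^\infty[C(Te^{-z})/C(T)]\,dz$ also increases with $T$.

**The drift of the ratio**

For a linear-shape landscape obeying (A),

$$r=1-b\bar T,\qquad \frac{2TT_K}{T+T_K}\le\bar T\le\frac{T-T_K}{\ln(T/T_K)}.\tag{7}$$

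The first relation is Eq. (4). The limits are the values of $\bar T$ for $n=2$ and $n=0$. They apply because $t^2C(t)$ is nondecreasing and $C(t)$ is nonincreasing, and multiplying a weight by a monotone function moves its mean in the corresponding direction.

Since $\bar T$ increases strictly with $T$, proportionality never holds for $b\ne0$. If $T_g=1.25T_K$ and $b>0$, Eq. (7) shows that the vibrational share $1-r$ grows by between 16% and 26% from $T_g$ to $1.5T_g$, whatever the density of states. The drift in $r$ is modest only when that share is modest.

## 3. Curvature of the Adam-Gibbs plot

Let the measured entropy be $\tilde S=S-S_0>0$, with $S_0$ constant. Put $w=\tilde S'/\tilde S$, so that $w'=-w(n+w)$. The abscissa of Eq. (2) is $X=1/(T\tilde S^\alpha)$, for which $X'=-(1+\alpha w)X$ and

$$(\ln|X'|)'=K(\alpha,w)\equiv-(1+\alpha w)-\frac{\alpha w(n+w)}{1+\alpha w}.\tag{8}$$

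For $1/(TS_c)$ the corresponding quantity is $K_c=-v+\mu_c'/v$, where $v=1+\mu_c=M-y$. The slope $p=d\ln\tau/dX$ of the plot therefore obeys

$$(\ln p)'=K_c-K(\alpha,w).\tag{9}$$

Since $X$ falls with rising temperature, a positive value means a concave plot. Whenever $n+w\ge0$,

$$-\frac{\partial K}{\partial\alpha}=w+\frac{w(n+w)}{(1+\alpha w)^2}\ge w.\tag{10}$$

Thus at most one $\alpha>-1/w$ makes the curvature vanish at a given temperature. Such a value exists if $n+w>0$, or if $K_c<0$. We call it the *local exponent* $\alpha^*(T)$.

**The fitted exponent is a local exponent**

*A least-squares fit of Eq. (2) to exact data, with $B_1\neq0$ and $\alpha>0$, returns the value of $\alpha^*$ at some temperature in the fitted range.*

At the optimum, the residual is orthogonal to $1$, $X$ and $X\ln\tilde S$. Now $d(X\ln\tilde S)/dX=\ln\tilde S-w/(1+\alpha w)$ is strictly monotone, because its derivative with respect to $\ln T$ is the expression in Eq. (10). The three functions therefore form a Chebyshev system. A residual orthogonal to such a system either vanishes at all the data or changes sign at least three times. By Rolle's theorem $p=B_1$ at two temperatures, and $p'=0$ between them. Bounds on $\alpha^*$ are consequently bounds on the fitted exponent.

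**An exact expression**

Let $\Gamma=K_c-K(1,\mu)$ be the curvature of the ordinary plot of $\ln\tau$ against $1/(TS)$. Our basic result, which needs no model of the landscape, is

$$\Gamma=\frac{y(d-2y)}{M-y}+\varepsilon,\qquad d=2M+\frac{n-1}{M}-\frac1g.\tag{11}$$

The quantity $d$ depends only on $S(T)$. The remainder $\varepsilon$ vanishes if $f$ is linear in $T$, and is nonpositive if $f$ is concave. If $d^2f/dt^2\le\kappa$ between $T_K$ and $T$, with $\kappa\ge0$, then

$$\varepsilon\le\kappa T(T-T_K)/2f.\tag{12}$$

To derive this, let $\rho$ be the mean height of $f$ above its tangent at $T$:

$$\rho=\Big\langle f(t)-f(T)-(t-T)\frac{df}{dT}\Big\rangle=r-f+gf'.$$

Differentiating $\mu_c=Cf/S_c$ and eliminating $f'$ gives

$$\mu_c'=-\mu_c(n+\mu_c)+\frac{\mu f'}{r}=-\mu_c(n+\mu_c)-\frac yg+\frac{\mu\rho}{rg}.\tag{13}$$

Hence $K_c=K(1,\mu_c)-y/(gv)+\varepsilon$, with $\varepsilon=\mu\rho/(rgv)$. Eq. (8) can be written $K(1,x)=-2x-n+(n-1)/(1+x)$, so

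$$\Gamma=2y+\frac{(n-1)y}{vM}-\frac{y}{gv}+\varepsilon,$$

which is Eq. (11). The sign of $\varepsilon$ is that of $\rho$. Finally, $\rho\le\frac12\kappa\langle(T-t)^2\rangle\le\frac12\kappa(T-T_K)Tg$ and $\mu/(rv)<1/f$, which give Eq. (12).

The terms $2M$ and $1/g$ in $d$ both diverge at a positive $T_K$, but we shall see that their divergences cancel. The drift $y$ therefore enters the curvature divided by the fragility. This is why the equation survives the failure of proportionality.

## 4. Limits on the curvature when the reference is the ideal glass

In this section $\tilde S=S$, so $w=\mu$. The numerical statements assume $\mu\ge3/2$, which for a hyperbolic heat capacity means $T\le5T_K/3$.

**(a)** *A limit independent of the vibrational entropy*

Put $W=2M-d$. If $f$ is concave and $W\ge0$, Eq. (11) and the inequality of arithmetic and geometric means give

$$\Gamma\le2M+W-2v-\frac{MW}{v}\le\big(\sqrt{2M}-\sqrt W\big)^2.\tag{14}$$

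The right side is determined by $S(T)$ alone. Equality holds for a linear $f$ with $v^2=MW/2$. We now deduce the following.

*If $f$ is concave, (A) holds and $\mu\ge3/2$, then $\Gamma<0.184$ and $\alpha^*>0.9$, whatever the size or sign of the vibrational entropy.*

Let $q=1/g-2\mu$ and $G=\int_{T_K}^TS\,dt$, so that $G'=TS$. For a constant $k$, define

$$E=SG(q-k)=TS^2-2CG-kSG.$$

This vanishes at $T_K$, and differentiation gives

$$E'=(1-k)E+(2+2n-3k)CG+k(1-k)SG.\tag{15}$$

Under (A), $k=2/3$ gives $E'\ge E/3$ and hence $E\ge0$. Likewise $k=2$ gives $E'\le-E$ and hence $E\le0$. Since $d=2-q+(n-1)/M$, we obtain

$$\frac23\le q\le2,\qquad-\frac1M\le d\le\frac43+\frac1M.\tag{16}$$

For $d\ge0$, the right side of Eq. (14) increases with $d$ and decreases with $M$. With $M\ge5/2$ and $d\le26/15$, it is at most $(\sqrt5-\sqrt{49/15})^2<0.184$. For $d<0$ it is at most $d^2/8M\le0.008$.

For $0<\alpha\le1$, Eq. (8) and $\nu\ge\mu$ give

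$$K(\alpha,\mu)-K(1,\mu)=(1-\alpha)\mu\Big[1+\frac{\nu}{M(1+\alpha\mu)}\Big]\ge(1-\alpha)\Big(\mu+\frac{\mu^2}{M^2}\Big).\tag{17}$$

At $\alpha=0.9$ this is at least 0.186, which exceeds $\Gamma$. Hence $\alpha^*>0.9$.

For large $\mu$, Eqs. (10), (14) and (16) give $\alpha^*\ge1-[2/9+o(1)]/\mu^2$. The constant $2/9$ cannot be improved. It is attained as $T\to T_K$ for constant $C$ and $bT_K=2/5$, where $d\to4/3$ and $y\to1/3$.

Eq. (12) shows how far concavity may be relaxed. At $T=1.25T_K$ with $\mu=4$, an exponent as low as 0.6 requires $\varepsilon>1.67$. The curvature $d^2f/dt^2$ would have to exceed $16f(T)/T^2$ somewhere below $T$.

**(b)** *Liquids that need not have a Kauzmann point*

*If $f$ is concave and nonincreasing, (B) holds and $\mu\ge3/2$, then $\alpha^*>3/4$. For large $\mu$ the optimal lower limit is $2\sqrt2-2\approx0.83$.*

Condition (B) gives $S(t)\le S(T)(t/T)^\mu$, so $1/g\ge M$ by Eq. (4). It also gives $0\le\nu\le\mu+2$. Since $y\ge0$ and $\rho\le0$, Eq. (13) yields $\mu_c'\le-\nu\mu_c-y(1+y)$.

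Write $\mu_c=x\mu$, with $0<x\le1$, and $c=\nu/(1+\alpha\mu)$. Substitution gives

$$\frac v\mu\,[K(\alpha,\mu)-K_c]\ge\mu\,[2x^2-(2+\alpha)x+1]+(1-x)-(\alpha-x)(1+c).\tag{18}$$

For $\alpha=3/4$, the quadratic in square brackets is positive for all $x$, so the right side is positive when $x\ge3/4$. When $x<3/4$, we use $\mu\ge3/2$ and $c\le28/17$ to bound it below by

$$3x^2-\tfrac{337}{136}x+\tfrac{35}{68}.$$

This has negative discriminant and is therefore positive. Thus $\alpha^*>3/4$.

The quadratic in Eq. (18) is positive for all $x$ whenever $0<\alpha<2\sqrt2-2$, while the other terms stay bounded as $\mu$ grows. This proves the limiting bound. Eq. (18) is an equality for $S\propto T^\mu$ with $f=1-bT$. Choosing $b$ so that $x=1/\sqrt2$ attains the limit.

**(c)** *Accuracy of the straight line*

*Let a linear-shape landscape satisfy (A), $\mu\ge3/2$ and $1/3\le f\le3$ for $T_1\le T\le T_2$. Then $|\Gamma|\le1/3$, and some straight line in $1/(TS)$ reproduces $\log\tau$ with an error of at most*

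$$\frac1{24}\ln\frac{T_2}{T_1}\times\log\frac{\tau(T_1)}{\tau(T_2)}.\tag{19}$$

Here $r=f+(1-f)g$, so for $f\ne1$

$$y=\frac{\mu}{1+(2\mu+q)f/(1-f)}.$$

If $f=1$, then $y=\Gamma=0$. If $1<f\le3$, then $-1/3\le y<0$ by Eq. (16), and $|\Gamma|\le\frac13(\frac{26}{15}+\frac23)/\frac52=0.32$.

If $1/3\le f<1$, part (a) bounds $\Gamma$ above, and it remains to bound $-\Gamma$. We have $0<y\le y_1\equiv\mu/(M+j)$, where $j=q/2$ lies in $[1/3,1]$. For $M\ge5/2$,

$$2y_1-2=-\frac{2(1+j)}{M+j}\le-\frac8{3M+1}\le-\frac7{3M}.$$

Together with $-d\le2j-2+1/M$, this gives $2y_1-d\le2j-4/(3M)$. Where it is positive, $-\Gamma$ increases with $y$, so

$$-\Gamma\le\frac{(M-1)[2j-4/(3M)]}{M^2-M+1+jM}\le\frac{(M-1)[2-4/(3M)]}{M^2+1}\le\frac13.$$

The middle step uses monotonicity in $j$. The last is equivalent to $(M-1)(M-2)(M-3)+2\ge0$, which holds for $M\ge5/2$.

The slope of the plot therefore lies between values $p_1$ and $p_2$ with $\ln(p_2/p_1)\le\frac13\ln(T_2/T_1)$. Subtract the chord, whose slope is $\bar p$. What remains rises and falls by equal totals, each at most $\Delta X\,(p_2-\bar p)(\bar p-p_1)/(p_2-p_1)$. Divide by the full range $\bar p\,\Delta X$ and maximize over $\bar p$. The result is $\tanh[\frac14\ln(p_2/p_1)]$. Shifting the chord to the middle of this band halves the error, and Eq. (19) follows.

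For nine decades and $T_2=1.25T_1$, the error is below 0.09 decade. This range of conditions includes the hyperbolic liquid with $T_1=1.25T_K$ and $f(T_2)=1/3$, in which $r$ falls by 10%, from 0.524 to 0.471.

## 5. Concerning the reference state

We now allow $S_0\ne0$ and put $\theta=\tilde S/S$, so that $w=\mu/\theta$. Let $\Gamma_+=\max(\Gamma,0)$ and $\Gamma_-=\max(-\Gamma,0)$. *At any temperature where $n\ge0$,*

$$\min(\theta,\,2\theta-1)-\frac{\Gamma_+}{w}\le\alpha^*\le\max(\theta,\,2\theta-1)+\frac{\Gamma_-}{w}.\tag{20}$$

To prove this, let $F(\alpha)=\Gamma+K(1,\mu)-K(\alpha,w)$. It vanishes at $\alpha^*$ and has slope at least $w$. With $e=w-\mu$, Eq. (8) gives

$$F(\theta)=\Gamma+\frac{\mu e}{M},\qquad F(2\theta-1)=\Gamma-\frac{e(\nu+M)}{M(M-e)}.\tag{21}$$

The second formula requires $e<M$. Otherwise $2\theta-1\le-1/w$, and the lower bound holds trivially. For $\theta\le1$ we have $e\ge0$, so $F(2\theta-1)\le\Gamma\le F(\theta)$. For $\theta\ge1$ both inequalities reverse. Eq. (20) follows in each case.

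The corrections $\Gamma_\pm/w$ vanish under exact proportionality, and are at most $\theta/(3\mu)$ under the conditions of Section 4(c). The exponent is thus governed by $\theta$. For fixed $\theta>1/2$ and bounded $n$ and $\Gamma$, Eq. (21) shows that $\alpha^*\to2\theta-1$ as the fragility grows.

**(a)** *The crystal*

Suppose that the ideal glass exceeds the crystal in vibrational entropy by a constant, nonnegative amount. Then $S_0\le0$ and $w\le\mu$. For $n\ge0$ and $\alpha>0$, $K$ decreases with $w$. The bound $\alpha^*>0.9$ of Section 4(a) therefore remains valid.

**(b)** *The laboratory glass*

The procedure of ref. 14 subtracts from the entropy of the liquid the vibrational entropy of the glass formed at $T_g$, extrapolated to higher temperatures. That glass already contains the excess vibrational entropy $(1-r_g)S(T_g)$, where $r_g=r(T_g)$. For classical harmonic basins this amount is independent of temperature. It is therefore our $S_0$, and

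$$\theta(T)=1-(1-r_g)\,S(T_g)/S(T).\tag{22}$$

The resulting $\tilde S$ has exactly the right value at $T_g$. But its slope is the full $C$, not $fC$, so its logarithmic derivative is too large by $1/f$. By contrast, $S$ errs in value and slope by nearly the same factor, which the fit absorbs.

At $T_g$ we have $\theta=r_g$. Even with exact proportionality, the local exponent there lies between $2r_g-1$ and $r_g$. The entropy that is more accurate in value thus gives the more misleading test.

Table 1 illustrates the effect for $C\propto1/T$, $f=1-bT$ and $T_g=1.25T_K$. In this case $\mu=T_K/(T-T_K)$ and $\bar T=\mu T\ln(T/T_K)$. The local exponent follows from Eq. (11) and the positive root $z=1+\alpha^*w$ of

$$z-(1+w)/z=2\mu-w-\Gamma.\tag{23}$$

**Table 1.** Apparent exponents for liquids that obey Eq. (1) exactly. Paired entries refer to $T_g$ and $1.2T_g$. The last column is the exponent that makes the points at $T/T_K=1.25$, 1.35 and 1.5 collinear.

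| $f(T_g)$ | $r$ | $\alpha^*$, ideal glass reference | $\alpha^*$, laboratory glass reference | Three-point $\alpha$, laboratory glass |
|---|---|---|---|---|
| 0.8 | 0.82, 0.81 | 1.00, 0.99 | 0.71, 0.83 | 0.78 |
| 0.7 | 0.73, 0.71 | 1.00, 0.99 | 0.57, 0.76 | 0.67 |
| 0.6 | 0.64, 0.61 | 1.00, 1.00 | 0.44, 0.68 | 0.57 |
| 0.5 | 0.55, 0.51 | 1.00, 1.01 | 0.32, 0.62 | 0.47 |

Exponents of 0.5–0.6 correspond to $r_g$ of roughly 0.6–0.7. Ref. 5 gives 0.68 for selenium and 0.41 for ethylbenzene, so such values are unexceptional. The seven glass-referenced data sets of ref. 13 therefore cannot establish a violation of Eq. (1) unless their vibrational shares are known.

This does not show that Eq. (1) is true. We have not refitted those data, and our argument does not apply to the simulations of ref. 13, which determine $S_c$ directly. For crystal-referenced data it works in the opposite direction: under our conditions, an exponent well below 0.9 cannot be blamed on vibrations. The question can be tested by fitting the same relaxation data with both references. If the exponent stays low with the crystal reference, then either Eq. (1) or one of our stated conditions fails.

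## 6. Other implications

Firstly, ref. 5 left open whether fragility originates in the configurational or the vibrational states. Compare a harmonic landscape with one that has the same $\sigma(h)$ but $s=0$. By Eq. (6), the second reaches the same level $h$ at the temperature $T/f$. If its fragility there is $\mu_c^0$, the chain rule gives

$$\mu_c=\mu_c^0\,(1-f'/f).\tag{24}$$

For a linear-shape landscape the factor is $1/f$, which extends the Gaussian results of refs. 10 and 11 to any density of states. Under exact proportionality the factor is 1, however large the vibrational entropy. At a given level on the landscape, vibrations can raise the fragility only if proportionality fails. The two ideas advanced in refs. 4 and 5 cannot both be exactly right.

Secondly, the drift that is missing from the curvature reappears in the pre-exponent. For $X=1/(TS)$ we have $pX=(v/M)\ln(\tau/\tau_0)$. The tangent to the plot therefore has the intercept

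$$\ln\tau_0^{\rm app}=\ln\tau_0+(y/M)\ln(\tau/\tau_0).\tag{25}$$

For the last row of Table 1, with $\tau/\tau_0=10^{16}$ at $T_g$, the shift is 1.2 decades. A straight plot is thus weak evidence for proportionality, and the intercept is the more sensitive indicator.

Thirdly, constant volume and constant pressure differ here through the sign of $b$. When the higher basins are softer, as expected at constant pressure [5], $r$ falls on heating, the apparent pre-exponent is too large, and the laboratory glass gives $\theta<1$. When they are stiffer, as in the Lennard-Jones mixture at constant volume [10], all three effects reverse. Eq. (19) covers both cases.

## 7. Conclusions

The Adam-Gibbs equation tolerates the replacement of configurational by excess entropy because of the cancellation in Eq. (11). Proportionality is only a special case, and it fails for every linear-shape landscape with $b\ne0$.

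With the ideal glass as reference and a concave configurational fraction, vibrational entropy of any size leaves the apparent exponent above 0.9 for $\mu\ge3/2$. Under the alternative conditions that allow the Kauzmann point to be absent, the bound is 3/4. These conditions extend below $T_g$, where they are supported by models and not by direct measurement.

With the laboratory glass as reference, the exponent lies between $2\theta-1$ and $\theta$, apart from a controlled correction. Ordinary vibrational shares then suffice to produce the low exponents reported for molecular liquids.

## References

1. G. Adam and J. H. Gibbs, J. Chem. Phys. 43, 139 (1965).
2. R. Richert and C. A. Angell, J. Chem. Phys. 108, 9016 (1998).
3. M. Goldstein, J. Chem. Phys. 64, 4767 (1976).
4. L.-M. Martinez and C. A. Angell, Nature 410, 663 (2001).
5. C. A. Angell and S. Borick, J. Non-Cryst. Solids 307–310, 393 (2002); arXiv:cond-mat/0202304.
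6. G. P. Johari, J. Non-Cryst. Solids 307–310, 387 (2002).
7. S. Corezzi, L. Comez and D. Fioretto, Eur. Phys. J. E 14, 143 (2004); arXiv:cond-mat/0211379.
8. L.-M. Wang and R. Richert, Phys. Rev. Lett. 99, 185701 (2007); M. Wyart, arXiv:0911.4059.
9. H. L. Smith et al., Nature Phys. 13, 900 (2017).
10. S. Sastry, Nature 409, 164 (2001).
11. G. Ruocco, F. Sciortino, F. Zamponi, C. De Michele and T. Scopigno, arXiv:cond-mat/0401449.
12. V. Kapko, D. V. Matyushov and C. A. Angell, arXiv:0711.4283.
13. M. Ozawa, C. Scalliet, A. Ninarello and L. Berthier, J. Chem. Phys. 151, 084504 (2019).
14. O. Yamamuro et al., J. Phys. Chem. B 102, 1605 (1998); S. Tatsumi, S. Aso and O. Yamamuro, Phys. Rev. Lett. 109, 045701 (2012).
15. C. M. Roland, S. Capaccioli, M. Lucchesi and R. Casalini, arXiv:cond-mat/0404181.
16. F. H. Stillinger and T. A. Weber, Phys. Rev. A 25, 978 (1982).
17. E. La Nave et al., arXiv:cond-mat/0311450.
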